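\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}

\begin{center} {\bf A GAP THEOREM FOR FIXED POINTS IN Diff$_{+}^{1+\epsilon }(I)$} \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\bf Abstract:} {\Small Let $\Gamma$ be a finitely generated subgroup of Diff$_{+}^{1+\epsilon}(I)$ with no global fixed point in $(0,1)$, and let $\omega_n$ be the largest number of interior fixed points of a nontrivial element of length at most $n$. We prove that either $\omega_n\le 1$ for all $n$, or $\omega_n$ grows at least linearly. In particular, sublinear growth forces $\Gamma$ to be metabelian. This answers a question of Akhmedov in this regularity. For non-metabelian groups of homeomorphisms we obtain the same linear bound, provided that one element moves points in the same direction near both ends of $I$.}

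\vspace{1cm}

By the theorems of H\"older and Solodov, a group of increasing homeomorphisms of the line is abelian if it acts freely, and embeds in the affine group if no nontrivial element has two fixed points (see [N1], [FF]). Akhmedov [A2] replaced this hypothesis by an arbitrary uniform bound $N$ on the number of fixed points. He showed that such a bound makes a subgroup of Diff$_+^{1+\epsilon}(I)$, $I=[0,1]$, solvable. Navas [N2] gave another proof for analytic groups, Carnevale [C] settled the case $N=2$ for homeomorphisms, and the papers [A4], [A5] treat arbitrary $N$ for $C^1$ diffeomorphisms and for homeomorphisms.

These results say that in a non-metabelian group the number of fixed points is unbounded, but they give no rate. Let $\Gamma$ be finitely generated, let $B_n$ be the ball of radius $n$ in a word metric, and let $\Fix(g)$ be the set of fixed points of $g$ in $(0,1)$. Put
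$$\omega_n=\max\{|\Fix(g)| : g\in B_n\setminus\{1\}\}.$$
In [A3], Akhmedov asks whether an unbounded $\omega_n$ can grow sublinearly, and whether slow growth is a sign of amenability. We show that in Diff$_+^{1+\epsilon}(I)$ there is no growth rate between bounded and linear.

We will prove more than a lower bound on $\omega_n$. Say that $B_n$ {\em shatters} a finite set $X\subset(0,1)$ if for every $\sigma:X\to\{\pm1\}$ there is $g\in B_n$ with $\sigma(x)(g(x)-x)>0$ for all $x\in X$. Let $s_n$ be the largest size of such a set. Taking alternating signs, and counting elements, we get
$$\omega_n\ge s_n-1,\qquad s_n\le\log_2|B_n|=O(n).$$
As in [A5], $\Phi$ denotes the class of subgroups of Homeo$_+(I)$ in which every nontrivial element has finitely many fixed points. Outside this class, $\omega_n=\infty$ for large $n$.

\medskip

{\bf Theorem 0.1 (Main Theorem).} Let $\epsilon\in(0,1)$, and let $\Gamma\in\Phi$ be a finitely generated subgroup of Diff$_+^{1+\epsilon}(I)$ which is not metabelian. Then there is $c>0$ such that $s_n\ge cn$ and $\omega_n\ge cn$ for all large $n$.

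\medskip

Thus $s_n$ has order exactly $n$ for every such group. This applies in particular to all finitely generated non-metabelian groups of increasing analytic diffeomorphisms of $I$. Under a condition on a single element, no regularity is needed.

\medskip

{\bf Theorem 0.2.} Let $\Gamma\in\Phi$ be finitely generated, not metabelian, and without a global fixed point in $(0,1)$. Suppose that some $g\in\Gamma$ satisfies $g(x)>x$ for all $x\in(0,1)$ close to $0$ or to $1$. Then the conclusion of Theorem 0.1 holds.

\medskip

{\bf Corollary 0.3.} Let $\Gamma$ be a finitely generated subgroup of Diff$_+^{1+\epsilon}(I)$ without a global fixed point in $(0,1)$. If $\liminf \omega_n/n=0$, then $\Gamma$ is metabelian and $\omega_n\le1$ for all $n$.

\medskip

The proofs do not use the results for bounded $N\geq 1$. Our main tool is Proposition 1.4. It provides a large subgroup whose elements can be inserted into a power $t^n$, at any number of places, with only a bounded total effect near an end of $I$. Theorem 0.2 follows quickly from it. In the remaining case we also approximate translations by elements of this subgroup, keeping control on a whole half-line. This step combines Akhmedov's pigeonhole argument near an endpoint [A1] with rescaling at a hyperbolic fixed point, in the manner of Nakai [Nk] and Rebelo [R]. We do not know how to treat that case below class $C^{1+\epsilon}$; see Remark 3.5.

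\medskip

{\bf Basic Notations:} A subgroup $A$ is {\em irreducible} if the set $\Fix(A)$ of its common fixed points in $(0,1)$ is empty. In that case each of its orbits in $(0,1)$ accumulates at $0$ and at $1$. We often use that an increasing map which preserves a finite set fixes it pointwise.

A group $\Gamma\in\Phi$ carries a total bi-invariant order: $f<g$ if $f(x)<g(x)$ for all $x<1$ close to $1$. There is a second one, defined by the germs at $0$. We mean the first unless we say otherwise. For $g>1$ we put
$$\Gamma_g=\{k\in\Gamma : k^j<g \text{ for all } j\in\Z\}.$$
This is a convex subgroup. Any two convex subgroups are nested. We call $g>1$ {\em dominant} if every element of $\Gamma$ is smaller than some power of $g$. Generating sets are finite and symmetric, so the biggest generator is dominant.

A nontrivial $\Gamma\in\Phi$ acts faithfully on each component of $(0,1)\setminus\Fix(\Gamma)$. Restricting to one of them, {\em we assume from now on that $\Gamma\in\Phi$ is irreducible.}

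\vspace{1cm}

\begin{center} {\bf 1. Preliminary Results} \end{center}

\bigskip

The first lemma is standard; compare [P].

\medskip

{\bf Lemma 1.1.} (a) The centralizer in $\Gamma$ of an irreducible subgroup acts freely on $(0,1)$, and hence is abelian.

(b) A nontrivial normal subgroup $A$ of $\Gamma$ is irreducible.

(c) If this $A$ is abelian, then it acts freely and embeds in $\R$ as an ordered group. Conjugation by an element of $\Gamma$ acts on it as multiplication by a positive number, and $\Gamma$ is metabelian.

\medskip

{\bf Proof.} If $g\ne1$ centralizes an irreducible subgroup, then that subgroup preserves the finite set $\Fix(g)$, which must be empty. H\"older's theorem now gives (a). For (b), the finite set $\Fix(A)$ is $\Gamma$-invariant, hence empty.

In (c), $A$ acts freely by (a) and (b). So it is Archimedean and embeds in $\R$. The order-preserving automorphisms of a subgroup of $\R$ are multiplications by positive numbers. They commute, so $[\Gamma,\Gamma]$ centralizes $A$ and is abelian by (a). $\square$

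\medskip

{\bf Lemma 1.2.} Suppose that $\Gamma$ is not metabelian.

(a) A nontrivial convex subgroup, for either order, is irreducible and non-abelian.

(b) $\Gamma_g\neq\{1\}$ for every $g>1$.

(c) Let $A_0$ and $A_1$ be nontrivial subgroups, convex for the orders at $0$ and at $1$ respectively. Then $A_0\cap A_1$ is irreducible.

\medskip

{\bf Proof.} (a) The conjugates of such a subgroup $A$ are convex, hence nested, so their union $\bar A$ is a normal subgroup. Their fixed sets are nested and have the same finite cardinality. Therefore $\Fix(A)=\Fix(\bar A)=\emptyset$. If $A$ were abelian, so would be $\bar A$, contrary to Lemma 1.1(c).

(b) Otherwise the smallest convex subgroup containing $g$ is Archimedean, hence abelian.

(c) By (a) and Lemma 1.1(a), there are $a\in A_0$ and $b\in A_1$ which do not commute. After inverting them if necessary, we have $aA_1a^{-1}\subset A_1$ and $bA_0b^{-1}\subset A_0$. Then $aba^{-1}b^{-1}$ is a nontrivial element of $A=A_0\cap A_1$, so $\Fix(A)$ is finite.

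Every $g\in A_0$, or else its inverse, conjugates $A_1$ into itself, and hence $A$ into itself. Thus $g\Fix(A)$ and $\Fix(A)$ are nested, and so they are equal. Since $A_0$ is irreducible, $\Fix(A)$ is empty. $\square$

\medskip

{\bf Lemma 1.3.} If $t>1$, $u\in\Gamma_t$ and $u>1$, then $utu^{-1}<t<u^{-1}tu$.

\medskip

{\bf Proof.} Both inequalities say that $ut<tu$. Suppose this fails. Choose $z$ such that $ut(x)\ge tu(x)$, $u(x)>x$ and $t(x)>x$ on $[z,1)$. Then choose $j>0$ with $u^j(z)\ge t(z)$. For all $m\ge0$,
$$u^j(t^m(z))\ge t^m(u^j(z))\ge t(t^m(z)).$$
Since $t^m(z)\to1$, this contradicts $u^j<t$. $\square$

\medskip

{\bf Proposition 1.4.} Suppose that $\Gamma$ is not metabelian, and let $t>1$. There is a nontrivial convex subgroup $H(t)$, normalized by $t$, with the following property. For every finite $S\subset H(t)$ there are $u\in\Gamma_t$ and $z\in(0,1)$ such that $x<u(x)<t(x)$ on $[z,1)$, and every product
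$$W=(tk_n)\cdots(tk_1),\qquad n\ge0,\quad k_i\in S\cup\{1\},$$
satisfies
\begin{equation}\label{eq:squeeze}
t^{n-1}(x)\le t^nu^{-1}(x)\le W(x)\le t^nu(x)\le t^{n+1}(x)\qquad\text{for } x\ge z.
\end{equation}

{\bf Proof.} For $u\in\Gamma_t$ with $u>1$, put
$$H_u=\{k\in\Gamma : utu^{-1}<tk^j<u^{-1}tu\ \text{ for all } j\in\Z\}.$$
By Lemma 1.3, the elements $t^{-1}u^{-1}tu$ and $(t^{-1}utu^{-1})^{-1}$ are positive. If $w$ is the smaller of the two, then $H_u=\Gamma_w$. By Lemma 1.2(b), such elements $u$ exist and each $H_u$ is a nontrivial convex subgroup. Let $H(t)$ be the union of these nested subgroups. It is normalized by $t$, because $t^{\pm1}H_ut^{\mp1}=H_{t^{\pm1}ut^{\mp1}}$.

A finite set $S\subset H(t)$ lies in a single $H_u$. Choose $z_0$ so that for all $x\in[z_0,1)$ and $k\in S\cup\{1\}$,
$$x<utu^{-1}(x)\le tk(x)\le u^{-1}tu(x),\qquad t^{-1}(x)<u^{-1}(x)<x<u(x)<t(x).$$
The maps $tk$ send $[z_0,1)$ into itself. So, by induction on $n$,
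$$ut^nu^{-1}(x)\le W(x)\le u^{-1}t^nu(x)\qquad\text{for } x\ge z_0.$$
If $x\ge z:=t(z_0)$, then $t^nu^{\pm1}(x)\ge z_0$, and \eqref{eq:squeeze} follows. $\square$

\vspace{1cm}

\begin{center} {\bf 2. Groups containing an element without fixed points} \end{center}

\bigskip

In this section we prove Theorem 0.2. The argument is also a model for the proof of the main theorem.

\medskip

{\bf Lemma 2.1.} Suppose that some $g\in\Gamma$ satisfies $g(x)>x$ near $0$ and near $1$. Then some $t\in\Gamma$ satisfies $t(x)>x$ on all of $(0,1)$.

\medskip

{\bf Proof.} We may assume that $g$ has fixed points. Let $p$ and $q$ be the first and the last of them. By irreducibility, $g$ has a conjugate $h$ whose first and last fixed points $p',q'$ satisfy $q<p'$. Fix $y\in(q,p')$, and take $m$ so large that $h^m(p)>y$ and $g^m(y)>q'$. Let $t=h^mg^m$.

If $x<p$, then $x<g^m(x)<p$, so $t(x)>x$. If $p\le x\le y$, then $t(x)\ge h^m(p)>x$. If $x\ge y$, then $g^m(x)>\max(x,q')$, so again $t(x)>x$. $\square$

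\medskip

{\bf Proof of Theorem 0.2.} Take $t$ from Lemma 2.1, and identify $(0,1)$ with $\R$ so that $t(x)=x+1$. Let $A_1=H(t)$. Let $A_0$ be the subgroup given by Proposition 1.4 for $t^{-1}$ at the other end of the interval. By Lemma 1.2(c), there are $k_+,k_-\in A_0\cap A_1$ with
$$k_+(-1)\ge2,\qquad k_-(1)\le-2 .$$
There is $z>0$ such that every product $W$ of $n$ letters from $\{t,tk_+,tk_-\}$ satisfies
\begin{equation}\label{eq:ends}
\begin{aligned}
|W(x)-x-n|&\le1 &&\text{for } x\ge z,\\
|W^{-1}(x)-x+n|&\le1 &&\text{for } x\le -z.
\end{aligned}
\end{equation}
The first line is \eqref{eq:squeeze}. The second is \eqref{eq:squeeze} at the other end, since $(tk)^{-1}=t^{-1}(tk^{-1}t^{-1})$ and $t$ normalizes $A_0$.

Fix an integer $M\ge z+2$. Given signs $\sigma_1,\dots,\sigma_m$, put
$$b_i=t^Mk_{\sigma_i},\qquad g=t^{-mM}b_m\cdots b_1,\qquad x_i=-(i-1)M .$$
We claim that $g(x_i)-x_i$ has sign $\sigma_i$. Write $P=b_{i-1}\cdots b_1$ and $Q=b_m\cdots b_{i+1}$.

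First we check that $P(x_i)\in[-1,1]$. This is clear for $i=1$. For $i\ge2$ we have $P=t^{M-1}W$, where $W$ has $(i-2)M+1$ letters. Let $y=\pm1$. Then $y-M+1\le -z$, so by \eqref{eq:ends} the point $P^{-1}(y)=W^{-1}(y-M+1)$ is within distance $1$ of $y+x_i$. Hence $P^{-1}(-1)\le x_i\le P^{-1}(1)$.

If $\sigma_i=+$, it follows that $b_iP(x_i)\ge M+2$. Since $Q$ has $(m-i)M$ letters, \eqref{eq:ends} gives
$$g(x_i)\ge Q(M+2)-mM\ge x_i+1 .$$
If $\sigma_i=-$, we get in the same way $g(x_i)\le Q(M-2)-mM\le x_i-1$.

The length of $g$ is at most $Cm$, with $C$ independent of $m$ and of the signs. Therefore $B_{Cm}$ shatters $\{x_1,\dots,x_m\}$. $\square$

\medskip

{\bf Remark 2.2.} In this proof the points $x_i$ wait near one end, pass through the middle one at a time, and are then stored near the other end. This is impossible when every element has a fixed point. In the next section the points will wait near a repelling fixed point instead. We need differentiability to keep them under control there.

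\vspace{1cm}

\begin{center} {\bf 3. Proof of the Main Theorem} \end{center}

\bigskip

Let $\Gamma\le$ Diff$_+^{1+\epsilon}(I)$ be finitely generated and not metabelian. By Theorem 0.2 we may assume:

\begin{center} $(\ast)$ \quad every $g>1$ satisfies $g(x)<x$ near $0$. \end{center}

The {\em distortion} of $g$ on an interval $E$ is the oscillation of $\log g'$ on $E$. If $g_1,\dots,g_n$ belong to a fixed finite subset of $\Gamma$, the chain rule bounds the distortion of $g_n\cdots g_1$ on $E\subset I$ by
\begin{equation}\label{eq:dist}
C\sum_{i=0}^{n-1}|g_i\cdots g_1(E)|^\epsilon .
\end{equation}
In particular, an element of length $\ell\geq 1$ has derivative $e^{O(\ell)}$ on $I$, and its distortion on $E$ is at most $e^{O(\ell)}|E|^\epsilon$.

We begin with a Sacksteder-type lemma. As in [DKN], it is proved with random words.

\medskip

{\bf Lemma 3.1.} There is a dominant $t\in\Gamma$ and an increasing, locally $C^{1+\epsilon}$ diffeomorphism $\psi:(0,1)\to\R$ such that $\psi t\psi^{-1}(x)=\lambda x$ with $\lambda>1$.

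\medskip

{\bf Proof.} Let $f_1$ be dominant. Choose a conjugate $f_2$ of $f_1$ whose fixed points all lie to the right of those of $f_1$. It is dominant too. Let $J\subset(0,1)$ be a compact interval containing both fixed sets in its interior. By $(\ast)$, for large $m$ the maps $f_1^{-m}$ and $f_2^{-m}$ send $J$ onto disjoint subintervals of $J$. They move each point of $(0,1)\setminus J$ towards $J$.

Choose $g_1,\dots,g_n$ independently and uniformly among these two maps. Put $f=g_n\cdots g_1$ and $J_i=g_i\cdots g_1(J)$. The $2^i$ possible intervals $J_i$ are disjoint, so the expectation of $|J_i|$ is at most $2^{-i}|J|$. By \eqref{eq:dist} and Jensen's inequality, the expectation of $\max_J\log f'$ is at most $-n\log2+C\sum_{i\ge0}2^{-i\epsilon}$. So for large $n$ some $f$ satisfies $f'<1$ on $J$.

This $f$ has a unique fixed point $p\in(0,1)$, which attracts every compact subset of $(0,1)$. The element $t=f^{-1}$ is dominant, and $\lambda=t'(p)>1$. The series $\sum_{j\ge0}\log(\lambda f'\circ f^j)$ converges geometrically in $C^\epsilon$ on compact sets. Hence $\psi=\lim_j\lambda^j(f^j-p)$ exists and has the required properties. $\square$

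\medskip

From now on we use the coordinate $\psi$, unless we say otherwise. So $\Gamma$ acts on $\R$ by locally $C^{1+\epsilon}$ diffeomorphisms, and $t(x)=\lambda x$. Since $t$ is dominant, every $g\in\Gamma$ satisfies
\begin{equation}\label{eq:linear}
x/C_g\le g(x)\le C_g\,x\qquad\text{for all large } x,
\end{equation}
with a constant $C_g$. For an interval $E\subset\R$ we write $\|E\|=|\psi^{-1}(E)|$ for its length in the original coordinate. Convergence of maps means $C^1$ convergence on compact subsets of $\R$.

Let $H=H(t)$. By Lemma 1.2(a), it is irreducible and non-abelian. We fix $a\in H$ with $a(0)>0$.

In the next proposition it is essential that the constant does not depend on $K$.

\medskip

{\bf Proposition 3.2.} There is $C_1\ge4$ with the following property. For every integer $K\ge1$ there is a sequence $h_n\in H\setminus\{1\}$ converging to the identity, such that
$$h_n^j(x)\le C_1x\qquad\text{for all } x\ge1,\ |j|\le K .$$

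{\bf Proof.} {\em Step 1: a family of words.} Let $J=[-r,r]$, where $r>|a^{-1}(0)|$. Take $q$ so large that the inverses of $t^q$ and $t^qa$ map $J$ onto disjoint subintervals of $J$. Let $\mathcal W_n$ be the set of positive words of length $n$ in $t^q$ and $t^qa$. The intervals $W^{-1}(J)$, $W\in\mathcal W_n$, are pairwise disjoint, so these words represent $2^n$ distinct elements.

Let $u$ and $z>0$ be given by Proposition 1.4 for $S=\{a\}$. Then
\begin{equation}\label{eq:coarse}
\lambda^{qn-1}x\le W(x)\le\lambda^{qn+1}x\qquad (W\in\mathcal W_n,\ x\ge z).
\end{equation}
For $W,\widetilde W\in\mathcal W_n$ and $x\ge z$, \eqref{eq:squeeze} also gives $\widetilde W(x)\le t^{qn}u(x)\le W(u^2(x))$. The two words can be exchanged here. By iteration,
\begin{equation}\label{eq:fine}
(W^{-1}\widetilde W)^j(x)\le u^{2|j|}(x)\qquad(x\ge z,\ j\in\Z).
\end{equation}

Choose $b\in H$ with $b(-r)>0$. By \eqref{eq:linear} there is $C_0\ge1$ with $b^{-1}tb(y)\le C_0y$ for $y\ge z$. Put $C_1=\max(4,\lambda^2C_0)$.

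Now let $K$ be given. In the rest of the proof, implied constants may depend on $K$ but not on $n$, and $n$ is large. Since $u^{2K}<t$, we can fix $\phi=t^mb$ with $m$ so large that $\phi(-r)\ge z$ and
\begin{equation}\label{eq:small}
u^{2K}(x)\le t(x)\qquad\text{for } x\ge\phi(-r).
\end{equation}

{\em Step 2: an interval on which most words are almost affine.} For $W\in\mathcal W_n$, let $W_i$ be the product of the first $i$ letters that act. Put $l=\lceil(\log n)^2\rceil$. For fixed $W$ and $i$, the $2^l$ intervals $W_i\phi U^{-1}(J)$, $U\in\mathcal W_l$, are disjoint. By averaging, there is $U\in\mathcal W_l$ such that at least half of the words $W\in\mathcal W_n$ satisfy
$$\sum_{i<n}\|W_i\phi U^{-1}(J)\|\le 2n\,2^{-l}.$$
Fix this $U$, and call these words {\em good}. In the original coordinate, the distortion of a good word on $\phi U^{-1}(J)$ is $O(n(n2^{-l})^\epsilon)$ by \eqref{eq:dist}, and this tends to $0$. Put
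$$V=\phi\, U^{-1}t^{-l^2},\qquad X=\lambda^{l^2}U(z),\qquad x_i=2^{i/K}\quad(0\le i\le L),$$
where $L$ is the largest integer with $x_L\le4X$. The length of $V$ is $O(l^2)$. By \eqref{eq:coarse}, $L=O(l^2)$ and $U^{-1}(4U(z))\le4\lambda^2z$.

It follows that $V([0,4X])\subset\phi([-r,4\lambda^2z])$. This lies in an interval $E=[w,\lambda^Dw]$, where $w=\phi(-r)$ and $D\ge3$ is an integer independent of $n$. By \eqref{eq:coarse},
$$W_i(E)\subset E_i:=[\lambda^{qi-1}w,\ \lambda^{qi+D+1}w].$$
Let $\Theta$ be the increasing affine map which sends $\psi^{-1}(E_n)$ onto $[0,1]$. Define
$$F_W=\Theta\circ\psi^{-1}\circ W\circ V\qquad (W\in\mathcal W_n).$$
Each $F_W$ maps $[0,4X]$ into $[0,1]$.

For every fixed $R$, the distortion of $F_W$ on $[-R,R]$ tends to $0$, uniformly over good words. Indeed, $t^{-l^2}$ is linear and maps $[-R,R]$ onto an interval of length $O(\lambda^{-l^2})$ around $0$, contained in $J$. The distortion of $\psi^{-1}$ there tends to $0$. So does that of $\phi U^{-1}$ in the original coordinate, because this element has length $O(l)$. The factor $W$ was treated above.

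{\em Step 3: the pigeonhole argument.} Each point lies in at most $D+3$ of the intervals $E_i$, so $\sum_i\|E_i\|\le D+3$. By \eqref{eq:dist} and concavity, the distortion of any $W\in\mathcal W_n$ on $E$, in the original coordinate, is $O(n^{1-\epsilon})$.

Moreover, $W(E)$ contains $[\lambda^{qn+1}w,\lambda^{qn+2}w]$, and $E_n$ is covered by the images of this interval under $t^j$, $|j|\le D$. Hence $\|W(E)\|/\|E_n\|$ is bounded away from $0$. In the original coordinate, $\Theta\circ W$ therefore has derivative $\exp O(n^{1-\epsilon})$ on $E$.

In that coordinate $V$ has derivative $\exp O(l^2)$. Also $\|[x_i,x_{i+1}]\|\ge\exp(-O(l^2))$, since $[x_i,x_{i+1}]$ is the image of some $[y,2^{1/K}y]$, $y\in[1,\lambda]$, under a power of $t$ with exponent $O(l^2)$. Thus, for $\Delta=\exp(-Cn^{1-\epsilon})$ with a large enough constant $C$,
\begin{equation}\label{eq:gaps}
F_W(x_{i+1})-F_W(x_i)\ge\Delta\quad(i<L),\qquad \Delta\le F_W'(0)\le\Delta^{-1}.
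\end{equation}

Record the $L+3$ numbers $F_W'(0),F_W(0),F_W(x_0),\dots,F_W(x_L)$ with precision $\Delta^2$. They all lie in $[0,\Delta^{-1}]$. So the number of possible records is $\exp O(l^2n^{1-\epsilon})$, which is less than $2^{n-1}$. Hence there are distinct good words $W,\widetilde W$ for which corresponding numbers differ by at most $\Delta^2$. Put
$$h_n=F_W^{-1}F_{\widetilde W}=V^{-1}W^{-1}\widetilde WV\ne1 .$$
We have $W^{-1}\widetilde W\in H$, and $V$ normalizes $H$. So $h_n\in H$.

By Step 2 and \eqref{eq:gaps}, both $(F_W-F_W(0))/F_W'(0)$ and $(F_{\widetilde W}-F_W(0))/F_W'(0)$ converge to the identity. Hence so does $h_n$.

{\em Step 4: the bound on the half-line.} By \eqref{eq:gaps}, $F_{\widetilde W}(x_i)\le F_W(x_i)+\Delta^2\le F_W(x_{i+1})$, and the same holds with the words exchanged. Thus $h_n^{\pm1}(x_i)\le x_{i+1}$ for $i<L$. Let $|j|\le K$.

If $1\le x\le X$, choose $i$ with $x\le x_i\le2x$. Then $i+K\le L$, and $h_n^j(x)\le x_{i+K}=2x_i\le4x$.

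If $x\ge X$, write $x=\lambda^{l^2}U(y)$ with $y\ge z$. Then $V(x)=\phi(y)\ge\phi(-r)$. By \eqref{eq:fine}, \eqref{eq:small} and \eqref{eq:coarse},
$$h_n^j(x)\le V^{-1}tV(x)=\lambda^{l^2}U(b^{-1}tb(y))\le\lambda^{l^2}U(C_0y)\le\lambda^2C_0\,x. \qquad\square$$

\medskip

Next we rescale these elements to obtain translations. Write $T_\rho(x)=x+\rho$.

\medskip

{\bf Proposition 3.3.} There is $C_2$ such that every $T_\rho$, $\rho\in\R$, is a limit of elements $g\in H$ satisfying
$$g(x)\ge x/C_2\qquad\text{for all } x\ge C_2(\lambda|\rho|+1).$$

{\bf Proof.} By \eqref{eq:linear}, there is $C_2\ge C_1$ with $a^{-1}(C_1a(x))\le C_2x$ for $x\ge1$. Let $0<\delta<1/2$ and $K=\lceil\lambda|\rho|/\delta\rceil+1$. Call a sequence {\em admissible} if it satisfies the conclusion of Proposition 3.2 for this $K$, with $C_2$ in place of $C_1$.

For an admissible sequence and large $n$, we have $(h_n^j)'\le2$ on $[-1,1]$ for all $|j|\le K$. Hence $|h_n^j(0)|\le2K|h_n(0)|$, and
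\begin{equation}\label{eq:inner}
h_n^j(x)\le4x\qquad\text{for } K|h_n(0)|\le x\le1,\ |j|\le K .
\end{equation}

We first find an admissible sequence with $h_n(0)\ne0$. Start with the sequence of Proposition 3.2, and suppose that $h_n(0)=0$ for all large $n$. By \eqref{eq:inner}, $h_n^j(x)\le C_1x$ then holds for all $x\ge0$. Since $\Fix(h_n)$ is finite, there is $i_n\ge0$ such that $g_n=t^{i_n}h_nt^{-i_n}$ moves $a(0)$. The maps $g_n$ converge to the identity and satisfy the same inequality. So $a^{-1}g_na$ is an admissible sequence whose terms move $0$.

After taking inverses, we have an admissible sequence with $h_n(0)>0$. For large $n$, choose $m_n\ge0$ with $\lambda^{m_n}h_n(0)\in[\delta/\lambda,\delta]$. Along a subsequence, the elements $\tau_n=t^{m_n}h_nt^{-m_n}\in H$ converge to $T_{\delta'}$ for some $\delta'\in[\delta/\lambda,\delta]$. By admissibility and \eqref{eq:inner},
$$\tau_n^{j}(x)\le C_2x\qquad\text{for } x\ge K\delta,\ |j|\le K .$$
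Note that $K\delta\le\lambda|\rho|+1$. Choose $j$ with $|j|\le K$ and $|j\delta'-\rho|\le\delta$. The upper bound for $\tau_n^{-j}$ is the required lower bound for $g=\tau_n^j$. These elements converge to $T_{j\delta'}$. Letting $\delta\to0$ and taking a diagonal sequence completes the proof. $\square$

\medskip

We now construct finitely many expanding maps which can keep a point in $[-1,1]$ forever, while we choose freely whether they expand faster or more slowly than a power of $t$. Condition (i) below is the covering property familiar from the blenders of Bonatti and D\'\i az [BD].

\medskip

{\bf Lemma 3.4.} There are a finite set $S\subset H$, an integer $M\ge1$ and $\gamma>0$ with the following property. For every $y\in[-1,1]$ and every sign $\sigma$, some $k\in S$ satisfies

(i) $t^Mk(y)\in[-1,1]$;

(ii) $\sigma\log k'(y)\ge\gamma$;

(iii) $t^Mk(y+d)-t^Mk(y)\ge2d$ for all $d>0$.

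\medskip

{\bf Proof.} Since $H$ is non-abelian, it does not consist of translations. Passing to inverses where needed, we find $v_\pm\in H$, points $p_\pm\in\R$ and $\gamma>0$ with $\log v_\pm'(p_\pm)=\pm2\gamma$. For $y\in[-1,1]$, the map
$$G_{y,\sigma}=T_{-v_\sigma(p_\sigma)}\circ v_\sigma\circ T_{p_\sigma-y}$$
sends $y$ to $0$ with derivative $e^{2\sigma\gamma}$. By Proposition 3.3 and \eqref{eq:linear}, it is a limit of elements $k\in H$ with $k(x)\ge x/C_3$ for $x\ge C_3$. Here $C_3\ge1$ does not depend on $y$ or $\sigma$.

Let $A\geq 1$ be such that $|G_{y,\sigma}|\le A-1$ on $[-1,1]$ for all $y,\sigma$. Put $R=2C_3(A+1)$. Choose $0<\kappa\le1/(2C_3)$ such that $G_{y,\sigma}'\ge2\kappa$ on $[-1,R+1]$ for all $y,\sigma$. Every sufficiently good approximation $k$ then satisfies
$$k(x+d)-k(x)\ge\kappa d\qquad\text{for all } x\in[-1,1],\ d>0 .$$
For $d\le R$ this follows from the bound on the derivative. For $d\ge R$ the left side is at least $(d-1)/C_3-A\ge d/(2C_3)$.

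Now fix $M\geq 1$ with $\kappa\lambda^M\ge2$. For each pair $(y,\sigma)$, take such an approximation $k$ with $|k(y)|<\lambda^{-M}$ and $\sigma\log k'(y)>\gamma$. Then (i)--(iii) hold at all points of $[-1,1]$ close to $y$. By compactness, finitely many of these $k$ suffice. $\square$

\bigskip

{\bf Proof of Theorem 0.1.} Take $S$, $M$ and $\gamma$ from Lemma 3.4, and put $\mu=M\log\lambda$. Start from $y_0=0$. At step $j=1,\dots,L$, choose a sign, take $k_j\in S$ as in the lemma for this sign and the point $y_{j-1}$, and put $y_j=t^Mk_j(y_{j-1})$. Write
$$W_j=(t^Mk_j)\cdots(t^Mk_1),\qquad A_j=\sum_{i=1}^j\log k_i'(y_{i-1}),\qquad g=t^{-ML}W_L .$$
The length of $g$ is $O(L)$. Let $\xi_j=W_j^{-1}(y_j+1)$, which is positive. We claim that there is $C_4>0$, independent of $L$ and of all the choices, such that for $0\le j<L$,
\begin{equation}\label{eq:profile}
|\log\xi_j+j\mu+A_j|\le C_4,\qquad |\log g(\xi_j)+j\mu|\le C_4 .
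\end{equation}

Put $d_i=W_i(\xi_j)-y_i$. Then $d_0=\xi_j$, $d_j=1$, and $d_i\ge2d_{i-1}$ by (iii). So $d_i\le2^{i-j}$ for $i\le j$. The functions $\log k'$, $k\in S$, are H\"older on $[-1,2]$. Therefore
$$\log(d_i/d_{i-1})=\mu+\log k_i'(y_{i-1})+O(2^{(i-j)\epsilon})\qquad(1\le i\le j).$$
Summing over $i$ gives the first estimate.

For the second, let $z$ be given by Proposition 1.4 for the set $S$, and fix $i_0\ge1$ with $2^{i_0}-1\ge z$. We have $W_{j+i}(\xi_j)\ge2^i-1$. For $1\le i\le i_0$, this point is also bounded above by a constant. After time $j+i_0$, \eqref{eq:squeeze} shows that the remaining factors multiply it by $e^{(L-j-i_0)\mu}$, up to a factor between $\lambda^{-1}$ and $\lambda$. Whether or not $L$ exceeds $j+i_0$, we obtain $\log W_L(\xi_j)=(L-j)\mu+O(1)$. This proves \eqref{eq:profile}.

It remains to steer the sums $A_j$. Let $\gamma'$ be the maximum of $|\log k'|$ on $[-1,1]$ over $k\in S$. Fix an integer $P>C_4/\mu$, put $B=P\mu+C_4$, and fix an integer
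$$Q\ge(2B+2\gamma')/\gamma+2P+2 .$$
Given signs $\sigma_1,\dots,\sigma_m$, take $L=mQ$. At a step $j$ with $(i-1)Q<j\le iQ$, choose the sign $\sigma_i$ if $\sigma_iA_{j-1}<B+\gamma'$, and the opposite sign otherwise.

By induction, $|A_j|\le B+2\gamma'$ for all $j$. Within the $i$-th block, $\sigma_iA_j$ increases by at least $\gamma$ per step until it reaches $B$, and afterwards it does not fall below $B$. So, with $j_i=iQ-P-1$, we have $\sigma_iA_{j_i\pm P}\ge B$.

Let $x_i=e^{-j_i\mu}$. These points do not depend on the signs. By \eqref{eq:profile},
$$\xi_{j_i-P}\le x_i<g(\xi_{j_i-P})\quad\text{if }\sigma_i=+,\qquad g(\xi_{j_i+P})<x_i\le\xi_{j_i+P}\quad\text{if }\sigma_i=- .$$
Since $g$ is increasing, $g(x_i)-x_i$ has sign $\sigma_i$ in both cases. Thus a ball of radius $O(m)$ shatters $\{x_1,\dots,x_m\}$. $\square$

\bigskip

{\bf Proof of Corollary 0.3.} The hypothesis implies that $\Gamma\in\Phi$, and Theorem 0.1 shows that $\Gamma$ is metabelian. If $\Gamma$ is abelian, it acts freely by Lemma 1.1(a). Otherwise Lemma 1.1(c) applies to $A=[\Gamma,\Gamma]$. We work in the original coordinate, and finish with a counting argument of the kind used in [A1], [A5].

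Suppose that $g\ne1$ fixes two points $p<q$ of $(0,1)$. By Lemma 1.1(a), $g$ does not centralize $A$, so it acts on $A$ with a multiplier different from $1$. Hence, for any $a\in A$ with $a>1$, the conjugates $g^nag^{-n}$, $n\in\Z$, are unbounded in $A$. They move $p$ arbitrarily close to $1$. Since $g^nag^{-n}(p)=g^na(p)$, this forces $a(p)>q$. So the $A$-translates of $(p,q)$ are pairwise disjoint.

Fix such an $a$, and let $t$ be a power of $g$ with $t>1$. If $q'$ is the last fixed point of $t$, then $t^nat^{-n}(q')\to1$ as $n\to+\infty$. So the multiplier of $t$ exceeds $1$, and we may take it to be at least $2$. Then the $2^n$ positive words $W$ of length $n$ in $t$ and $at$ are distinct elements of one coset of $A$.

We have $a'(1)=1$. Let $\nu=t'(1)$. Choose $z$ so that $t$ and $at$ map $[z,1]$ into itself, with derivatives between $\nu/1.1$ and $1.1\,\nu$. Let $E\subset[z,1]$ be an $A$-translate of $(p,q)$. The $2^n$ intervals $W(E)$ are disjoint, and each has length at least $(\nu/1.1)^n|E|$. They all lie within distance $(1.1\,\nu)^n$ of the point $1$. Since $2>1.1^2$, this is impossible for large $n$. $\square$

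\medskip

{\bf Remark 3.5.} Two questions remain open. First, by Theorem 0.2, an irreducible non-metabelian group of homeomorphisms with sublinear $\omega_n$ would have to satisfy $(\ast)$. That is, its orders at $0$ and at $1$ would be exactly opposite. We have not excluded such groups in Homeo$_+(I)$ or in Diff$_+^1(I)$. Second, the linear bound is optimal for $s_n$, but we do not know whether some non-metabelian group in $\Phi$ has $\omega_n=O(n)$.

\vspace{1cm}

{\bf References}

\bigskip

[A1] Akhmedov, A. A weak Zassenhaus lemma for discrete subgroups of Diff(I). arXiv:1211.1086.

[A2] Akhmedov, A. Extension of H\"older's theorem in Diff$_+^{1+\epsilon}(I)$. arXiv:1308.0250.

[A3] Akhmedov, A. Questions and remarks on discrete and dense subgroups of Diff(I). arXiv:1311.6782.

[A4] Akhmedov, A. On groups of diffeomorphisms of the interval with finitely many fixed points. arXiv:1503.03852.

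[A5] Akhmedov, A. On groups of homeomorphisms of the interval with finitely many fixed points. arXiv:1503.03850.

[BD] Bonatti, C., D\'\i az, L. J. Persistent nonhyperbolic transitive diffeomorphisms. {\em Ann. of Math.} {\bf 143} (1996), 357--396.

[C] Carnevale, J. Groups acting on the line with at most 2 fixed points: an extension of Solodov's theorem. arXiv:2210.07616.

[DKN] Deroin, B., Kleptsyn, V., Navas, A. Sur la dynamique unidimensionnelle en r\'egularit\'e interm\'ediaire. {\em Acta Math.} {\bf 199} (2007), 199--262.

[FF] Farb, B., Franks, J. Group actions on one-manifolds, II: Extensions of H\"older's theorem. {\em Trans. Amer. Math. Soc.} {\bf 355} (2003), 4385--4396.

[N1] Navas, A. {\em Groups of Circle Diffeomorphisms.} Chicago Lectures in Mathematics, 2011.

[N2] Navas, A. Groups, orders, and laws. arXiv:1405.0912.

[Nk] Nakai, I. Separatrices for non solvable dynamics on $\mathbb C,0$. {\em Ann. Inst. Fourier} {\bf 44} (1994), 569--599.

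[P] Plante, J. F. Solvable groups acting on the line. {\em Trans. Amer. Math. Soc.} {\bf 278} (1983), 401--414.

[R] Rebelo, J. C. Ergodicity and rigidity for certain subgroups of Diff$^\omega(S^1)$. {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 32} (1999), 433--453.

\end{document}
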